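\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Hochschild homology over the centre]{Hochschild homology of twisted graded Hecke algebras as a module over the centre}
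\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mh H$ be a twisted graded Hecke algebra attached to any finite Coxeter group, with arbitrary complex parameters. We determine its Hochschild homology as a module over the centre. It consists of the differential forms on a twisted extended quotient, each component of which is translated by a linear function of the parameters. The isomorphism comes from families of virtual representations with central characters, and we decide exactly when genuine representations suffice. We deduce a trace Paley--Wiener theorem in every homological degree, for $\mh H$ and for the Bernstein blocks of reductive $p$-adic groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be a finite Coxeter group acting by reflections on a complex vector space $\mf t$. Let $\Gamma$ be a finite group acting by diagram automorphisms, let $\natural$ be a 2-cocycle of $\Gamma$ and put $G = W \rtimes \Gamma$. The twisted graded Hecke algebra $\mh H = \mh H (\mf t,G,k,\natural)$ is a deformation of $\mc O (\mf t) \rtimes \C [G,\natural]$. Its parameter $k$ runs through the space $\mc K$ of $G$-invariant complex functions on the roots. The precise conventions are in Section \ref{sec:GHA}.

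For $w \in G$ define a character $\natural^w$ of $Z_G (w)$ by $T_h T_w T_h^{-1} = \natural^w (h) T_w$, and write
\[
\Omega^n_w = \{ \omega \in \Omega^n (\mf t^w) : h^* \omega = \natural^w (h) \omega \text{ for all } h \in Z_G (w) \} .
\]
We call $w$ relevant if $\natural^w$ is trivial on the elements of $Z_G(w)$ that fix $\mf t^w$ pointwise. Otherwise $\Omega^n_w = 0$. Let $\langle G \rangle$ be a suitable set of representatives for the conjugacy classes. For Weyl groups, Solleveld \cite{SolGHA,SolTwist} found a linear bijection
\begin{equation}\label{eq:1}
HH_n (\mh H) \cong \bigoplus\nolimits_{w \in \langle G \rangle} \Omega^n_w \cong
\Big( \bigoplus\nolimits_{w \in G} \Omega^n (\mf t^w) \otimes \natural^w \Big)^G .
\end{equation}
In general it does not respect the action of the central subalgebra $Z = \mc O (\mf t)^G$.\\

\textbf{The module structure over the centre.}\\
For Weyl groups and real $k$, \cite[Theorem B]{SolTwist} realizes \eqref{eq:1} with families of virtual representations. Their members need not admit central characters. The action of $Z$ is therefore described separately in \cite[Theorem C]{SolTwist}: $HH_n(\mh H)$ is split into summands indexed by discrete series, each of which embeds in the right hand side of \eqref{eq:1} with its own action of $Z$.

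We remove the restrictions on $W$ and $k$, and we obtain a single isomorphism that is linear over $Z$.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:main}.a)}\\
There are linear maps $c_w : \mc K \to (\mf t^w)^\perp$, independent of $\natural$, with the following property. For every $k \in \mc K$ there are algebraic families $\nu_w = \{ \nu_{w,v} : v \in \mf t^w \}$ of virtual $\mh H$-representations, where $\nu_{w,v}$ has $Z$-character $G (c_w (k) + v)$, which induce isomorphisms of $Z$-modules
\[
HH_n (\mh H) \to \bigoplus\nolimits_{w \in \langle G \rangle} \Omega^n_w \qquad n \geq 0.
\]
Here $z \in Z$ acts on $\Omega^n_w$ as multiplication by $v \mapsto z (c_w (k) + v)$.
\end{thmintro}

If $G$ does not act faithfully on $\mf t$, the centre of $\mh H$ can be larger than $Z$. Corollary \ref{cor:centre} describes the action of the full centre.

The introduction of \cite{SolTwist} points out a gap in \cite{SolHomAHA}. It leaves open whether, for trivial $\natural$, there always exist families of genuine representations over the spaces $\mf t^w$ whose spans are independent and together fill the rational Grothendieck group. They do exist, and they can be chosen with central characters.

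\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:main}.b--c)}
\enuma{
\item The nonzero $\nu_{w,v}$ with $w \in \langle G \rangle$ and $v \in \mf t^w / Z_G (w)$ form a basis of the complexified Grothendieck group of finite dimensional $\mh H$-representations.
\item The families in Theorem \ref{thm:A} can be chosen to consist of genuine representations if and only if $\natural^w = 1$ for all relevant $w$.
}
\end{thmintro}

Parts of this picture were known in degree zero. Ciubotaru and He \cite{CiHe} proved the density and trace Paley--Wiener theorems for Weyl groups, complex $k$ and cyclic $\Gamma$. They constructed, case by case, a basis of the Grothendieck group that depends linearly on $k$. Elliptic bases independent of $k$ occur in \cite{COT,CiOp}. The $c_w$ play the role of the correcting cocharacters in the conjectures of Aubert, Baum, Plymen and Solleveld, see \cite{AMS} for parameters of geometric origin.

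Our proofs use neither tempered representations nor a classification of irreducible representations. To see that there are enough elliptic representations, we combine \eqref{eq:1} with a separation result for idempotents due to He \cite[\S 2.2]{He}.\\

\textbf{A trace Paley--Wiener theorem in all degrees.}\\
By \cite[Theorem B.b]{SolTwist}, under the restrictions above, $HH_0 (\mh H)$ is the space of regular linear functions on the Grothendieck group $R(\mh H)$. We extend this to all degrees. An $n$-form on $R(A)$ assigns to every algebraic family of $A$-representations an $n$-form on its base, compatibly with pullbacks and with linear relations between characters. We write $\Omega^n_R (A)$ for the space of these. Unlike Theorem \ref{thm:A}, the next result involves no choices.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:PW} and Corollary \ref{cor:padic})}\\
The natural map $HH_n (A) \to \Omega^n_R (A)$ is bijective for all $n \geq 0$ if $A$ is
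\enuma{
\item a twisted graded Hecke algebra, or
\item a unital algebra whose module category is a Bernstein block of smooth complex representations of a reductive $p$-adic group.
}
\end{thmintro}

For $n = 0$, part (b) is a version of the theorems of Kazhdan \cite{Kaz} and Bernstein--Deligne--Kazhdan \cite{BDK}. The Hochschild homology of a Bernstein block was computed in \cite{SolHH} by means of particular families. Our argument is different and rests on the equivalences of categories from \cite{SolEnd}.\\

\textbf{Structure of the paper.}\\
Section \ref{sec:fam} contains generalities. In Section \ref{sec:GHA} we express $HH_n (\mh H)$ in the elliptic cocentres of parabolic subalgebras. In Section \ref{sec:main} we diagonalize those for all parameters at once, which leads to Theorems \ref{thm:A} and \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:PW}.

\numberwithin{equation}{section}

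\section{Algebraic families of representations}
\label{sec:fam}

All algebras are unital $\C$-algebras and their representations have finite dimension. We write $R_\C (A) = \C \otimes_\Z R(A)$. Its elements are determined by their traces.

\subsection{Differential forms on the Grothendieck group} \

Let $Y$ be a nonsingular affine variety, possibly disconnected. A family of $A$-representations over $Y$ is an $A \otimes \mc O (Y)$-module $\mf F$ that is finitely generated and projective over $\mc O (Y)$. Its members are the fibres $\mf F_y$. A virtual family is a formal $\C$-linear combination of families over $Y$.

The generalized trace map \cite[\S 1.2]{Lod} and the Hochschild--Kostant--Rosenberg theorem give a map $HH_n (\mf F) : HH_n (A) \to \Omega^n (Y)$. If $a \in A$ has matrix $F(a)$ in a local basis of $\mf F$, this map is induced by
\begin{equation}\label{eq:trace}
a_0 \otimes \cdots \otimes a_n \mapsto \tr \big( F(a_0) \, \mr d F(a_1) \cdots \mr d F (a_n) \big) / n! .
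\end{equation}
It is compatible with pullbacks in $Y$, with algebra homomorphisms and with Morita equivalences. If a central element $z$ acts on $\mf F$ as $f \in \mc O (Y)$, then
\begin{equation}\label{eq:linear}
HH_n (\mf F)(z x) = f \, HH_n (\mf F)(x) .
\end{equation}
We extend $HH_n (\mf F)$ linearly to virtual families. The next lemma is from \cite[\S 1.2]{SolTwist}. We prove it at the generic point.

\begin{lem}\label{lem:additive}
If all members of a virtual family $\nu$ vanish in $R_\C (A)$, then $HH_n (\nu) = 0$.
\end{lem}
\begin{proof}
We may assume that $Y$ is irreducible, with function field $K$, and compute in $\Omega^n_{K/\C} \supset \Omega^n (Y)$. For a family $\mf F$, take a $K$-basis adapted to a composition series of the $A \otimes K$-module $\mf F \otimes_{\mc O (Y)} K$. Then \eqref{eq:trace} is the sum of the corresponding maps for the composition factors. In characteristic zero the characters of inequivalent simple $A \otimes K$-modules are linearly independent. Hence every simple module has total coefficient zero in $\nu$.
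\end{proof}

\begin{defn}
An $n$-form on $R(A)$ is a rule $\omega$ that assigns an element $\omega (\mf F) \in \Omega^n (Y)$ to every family $\mf F$ over every $Y$, such that
\begin{itemize}
\item $\omega (\phi^* \mf F) = \phi^* \omega (\mf F)$ for all morphisms $\phi : Y' \to Y$,
\item the linear extension of $\omega$ vanishes on virtual families whose members are all zero.
\end{itemize}
\end{defn}

The space $\Omega^n_R (A)$ of such forms is Morita invariant. It is covariant in $A$, via restriction of families. Lemma \ref{lem:additive} provides a natural map
\[
\ch_A : HH_n (A) \to \Omega^n_R (A), \qquad \ch_A (x)(\mf F) = HH_n (\mf F)(x) .
\]
Restriction to points identifies $\Omega^0_R (A)$ with the space of linear functions on $R_\C (A)$ that are regular along all families.

\begin{lem}\label{lem:determine}
Let $\nu_i$ be finitely many virtual families, over varieties $Y_i$, whose members span $R_\C (A)$. If $\omega \in \Omega^n_R (A)$ and $\omega (\nu_i) = 0$ for all $i$, then $\omega = 0$.
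\end{lem}
\begin{proof}
The coefficients of the $\nu_i$ lie in a countable field $\Lambda \subset \C$, and their members span $\Lambda \otimes_\Z R(A)$ over $\Lambda$. Let $\mf F$ be a family over an irreducible $Y$. For any finite list of indices $i_j$ and scalars $\lambda_j \in \Lambda$, the set
\[
\big\{ (y,(y_j)_j) \in Y \times \textstyle\prod_j Y_{i_j} : \mf F_y = \sum_j \lambda_j \nu_{i_j,y_j} \big\}
\]
is Zariski closed, because it is defined by equalities of traces. There are countably many of these sets and their projections cover $Y$. As $\C$ is uncountable, one of them dominates $Y$. It contains a nonsingular irreducible locally closed affine subvariety $Y'$ for which the projection $\phi : Y' \to Y$ is dominant. With the other projections $\phi_j : Y' \to Y_{i_j}$ we get
\[
\phi^* \omega (\mf F) = \sum\nolimits_j \lambda_j \phi_j^* \omega (\nu_{i_j}) = 0 .
\]
By generic smoothness $\phi^*$ is injective on forms.
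\end{proof}

\subsection{Completions and \'etale extensions} \

Assume that $A$ is a finite module over a finitely generated central subalgebra $Z$. Let $\hat Z$ and $\hat A$ be the completions at a maximal ideal $\mf m$ of $Z$. Then $HH_0 (\hat A) = \hat Z \otimes_Z HH_0 (A)$.

\begin{lem}\label{lem:idem}
\textup{(compare \cite[\S 2.2]{He})}
\enuma{
\item Let $\pi,\pi'$ run through the irreducible $A / \mf m A$-representations. There are idempotents $p_\pi \in \hat A$ with $\tr \pi' (p_\pi) = \delta_{\pi,\pi'}$. The class in $HH_0 (\hat A)$ of any idempotent lies in their span.
\item If a linear combination of idempotents of $A$ has trace zero in all representations, then it is zero in $HH_0 (A)$.
}
\end{lem}
\begin{proof}
The ring $\hat A$ is semiperfect. Thus every idempotent is a sum of primitive ones, and the conjugacy classes of primitive idempotents correspond to the simple modules. This gives (a). By (a), an element as in (b) vanishes in every completion of the finitely generated $Z$-module $HH_0 (A)$, so it is zero.
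\end{proof}

We also need a noncommutative form of the \'etale descent theorem of \cite{WeGe}.

\begin{lem}\label{lem:etale}
Let $S$ be an \'etale $Z$-algebra and put $A_S = S \otimes_Z A$. The natural map $S \otimes_Z HH_n (A) \to HH_n (A_S)$ is bijective.
\end{lem}
\begin{proof}
Write $A^e = A \otimes A^{op}$. By flatness
\[
S \otimes_Z HH_n (A) = \mr{Tor}_n^{A^e} (A_S,A) = \mr{Tor}_n^{A_S^e} \big( A_S, (S \otimes_Z S) \otimes_Z A \big) .
\]
The diagonal idempotent of $S \otimes_Z S$ splits the last argument as $A_S \oplus C$. A lift of that idempotent to $S \otimes_\C S$ is central in $A_S^e$, and acts as 1 on $A_S$ and as 0 on $C$. So $C$ does not contribute.
\end{proof}

\section{Twisted graded Hecke algebras}
\label{sec:GHA}

Let $\mf t_\R$ be a Euclidean space with complexification $\mf t$. Let $\Phi \subset \mf t_\R^*$ be a finite reduced root system with basis $\Delta$ and reflection group $W$. It need not span $\mf t_\R^*$ and it need not be crystallographic. Components of type $F_4$ are taken with their usual two root lengths, a convention that matters only from Lemma \ref{lem:diagram} on. The finite group $\Gamma$ acts orthogonally on $\mf t_\R$, possibly with a kernel, and stabilizes $\Delta$. We normalize $\natural$ and inflate it to $G = W \rtimes \Gamma$. The algebra $\C [G,\natural]$ has a basis $\{T_g\}$ with $T_g T_h = \natural (g,h) T_{gh}$.

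For $k \in \mc K$, the algebra $\mh H$ is the vector space $\mc O (\mf t) \otimes \C [G,\natural]$, in which both factors are subalgebras and
\[
f T_{s_\alpha} - T_{s_\alpha} s_\alpha (f) = k_\alpha (f - s_\alpha (f)) / \alpha, \qquad T_\gamma f T_\gamma^{-1} = \gamma (f)
\]
for $f \in \mc O (\mf t)$, $\alpha \in \Delta$, $\gamma \in \Gamma$. See \cite{Lus,SolTwist}, and \cite{KrRa} for noncrystallographic $W$. It is a finite module over the central subalgebra $Z = \mc O (\mf t)^G$. Put $\Inv (x) = \{ \beta \in \Phi^+ : x \beta \notin \Phi^+ \}$ and $\ell (x) = |\Inv (x)|$. Induction on $\ell(x)$ gives
\begin{equation}\label{eq:lower}
\xi T_x - T_x \, x^{-1}(\xi) \in \mr{span} \{ T_y : \ell (y) < \ell (x) \} \qquad \xi \in \mf t^*, x \in G.
\end{equation}

Let $L \subset \mf t$ be a subspace defined over $\R$, with pointwise stabilizer $G_L$ and setwise stabilizer $N_L$. We call $L$ standard if $G_L = G_u$ for some dominant $u \in L \cap \mf t_\R$. Every $L$ is $W$-conjugate to a standard one. For standard $L$ the roots vanishing on $L$ form a root system $\Phi_L$ with basis $\Delta_L \subset \Delta$ and reflection group $W_L$. Moreover $G_L = W_L \rtimes \Gamma_L$ with $\Gamma_L = \Gamma \cap G_L$, and $G_L$ preserves $\Phi^+ \setminus \Phi_L$. We have the parabolic subalgebra
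\[
\mh H^L = \mh H (\mf t,G_L,k,\natural) = \mc O (L) \otimes \mh H_L, \qquad \mh H_L = \mh H (L^\perp,G_L,k,\natural) .
\]
A representation $\sigma$ of $\mh H_L$ gives a family $\mf F (L,\sigma)$ over $L$, with members
\[
\pi (L,\sigma,v) = \mr{ind}_{\mh H^L}^{\mh H} (\C_v \otimes \sigma) .
\]
We extend this linearly from irreducible $\sigma$ to $\sigma \in R_\C (\mh H_L)$. Finally $N_L = W_L \rtimes D_L$, where $D_L$ is the stabilizer of $\Delta_L$ in $N_L$. The group $\Gamma_L = D_L \cap G_L$ is normal in $D_L$.

We fix a set $\mc L$ of standard representatives for the $G$-orbits of the spaces $\mf t^w$. We choose $\langle G \rangle$ such that $\mf t^w \in \mc L$ for all $w \in \langle G \rangle$.

\subsection{Hochschild homology via explicit cycles} \

For $w \in \langle G \rangle$ the element $T_w$ commutes with $\mc O (\mf t^w)$. Hence, for $f \in \mc O (\mf t^w)$ and $\xi_i \in (\mf t^w)^*$,
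\[
j_w (f \, \mr d \xi_1 \cdots \mr d \xi_n) = \sum\nolimits_{p \in S_n} \mr{sgn}(p) \, T_w f \otimes \xi_{p(1)} \otimes \cdots \otimes \xi_{p(n)}
\]
is a Hochschild cycle. The argument from \cite{SolGHA,SolTwist} for \eqref{eq:1} works for all $W$:

\begin{prop}\label{prop:cycles}
The $j_w$ induce a linear bijection $j : \bigoplus_{w \in \langle G \rangle} \Omega^n_w \to HH_n (\mh H)$.
\end{prop}
\begin{proof}
For $k = 0$, \cite[Theorem A and \S 1.1]{SolTwist} gives an isomorphism in the opposite direction, valid for any finite group acting on $\mf t$. On cycles built from terms $T_w f_0 \otimes f_1 \otimes \cdots \otimes f_n$, it restricts $f_0 \mr d f_1 \cdots \mr d f_n / n!$ to $\mf t^w$ and projects to $\Omega^n_w$ by averaging. Thus $j$ is its inverse.

For general $k$, filter the Hochschild complex by total polynomial degree, and give $\mr d \xi_i$ degree one. Then $j$ is a filtered chain map from a complex with zero differential, and its associated graded map is the map for $k = 0$. The filtrations are exhaustive and bounded below, so $j$ is a quasi-isomorphism.
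\end{proof}

\begin{lem}\label{lem:triangular}
Let $L \in \mc L$, $\sigma \in R_\C (\mh H_L)$, $w \in \langle G \rangle$ and $\omega \in \Omega^n_w$.
\enuma{
\item $HH_n (\mf F (L,\sigma)) j_w (\omega) = 0$ unless $\mf t^w = L$ or $\dim \mf t^w > \dim L$.
\item If $\mf t^w = L$, then $HH_n (\mf F (L,\sigma)) j_w (\omega) = \sum_{y \in N_L / G_L} \tr \sigma (T_y^{-1} T_w T_y) \, y^* \omega$.
}
\end{lem}
\begin{proof}
Put $M = \mf t^w$ and let $\sigma$ be a representation, on $V$. The family is realized on the direct sum of the spaces $X_y = T_y \otimes \mc O (L) \otimes V$ with $y \in G / G_L$. Group these according to the double cosets $G_M x G_L$, with $x$ of minimal length, and order the double cosets by $\ell (x)$.

Let $\xi \in M^*$ and $g \in G_M$. Since $\xi$ commutes with $T_g$, \eqref{eq:lower} shows that
\[
\xi \cdot (T_g T_x \otimes m) \equiv T_g T_x \otimes x^{-1}(\xi) m
\]
modulo the summands for double cosets of smaller length. So $\mc O (M)$ acts by block triangular matrices whose diagonal blocks preserve every $X_y$. The same holds for the derivatives of these matrices along $L$.

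Now $T_w$ preserves the blocks and $T_w X_y = X_{wy}$. Hence $X_y$ can only contribute to the trace \eqref{eq:trace} if $y^{-1} w y \in G_L$, that is, if $yL \subset M$. This proves (a). For $M = L$ the condition says $y \in N_L$. On the diagonal block $X_y$, an $f \in \mc O (M)$ then acts as the scalar function $y^* f$, and $T_w$ acts as $\sigma (T_y^{-1} T_w T_y)$. This proves (b).
\end{proof}

\subsection{Intertwining operators} \

Write $\iota_g$ instead of $T_g$ for the standard basis elements of $\C (\mf t) \rtimes \C [G,\natural]$. As in \cite[\S 5]{Lus}, $\mh H$ embeds in this algebra by the identity on $\mc O (\mf t)$ and
\[
T_{s_\alpha} \mapsto \iota_{s_\alpha} + k_\alpha \alpha^{-1} (1 - \iota_{s_\alpha}), \qquad T_\gamma \mapsto \iota_\gamma .
\]
Indeed, for $\Gamma = 1$ this is the action on the module $\mc O (\mf t)$ induced from the trivial $W$-representation. The formula is $\Gamma$-equivariant, and by triangularity the $T_g$ become a basis over $\C (\mf t)$. Put
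\[
\tau_x = \iota_x \prod\nolimits_{\beta \in \Inv (x)} (k_\beta + \beta) \qquad x \in G.
\]
This is a product of a $T_\gamma$ and of elements $\tau_{s_\alpha} = k_\alpha - \alpha T_{s_\alpha}$, so it lies in $\mh H$. We have
\begin{equation}\label{eq:tau}
\tau_x f = x(f) \tau_x, \qquad \tau_{x^{-1}} \tau_x = \natural (x^{-1},x) \prod\nolimits_{\beta \in \Inv (x)} (k_\beta^2 - \beta^2) .
\end{equation}
For standard $L$ and $x \in D_L$, conjugation by $\iota_x$ restricts to the automorphism $\psi_x (f T_g) = x(f) T_x T_g T_x^{-1}$ of $\mh H^L$, as one sees on generators. Thus $D_L$ acts on $\mh H_L$, and on $R_\C (\mh H_L)$ by $x \sigma = \sigma \circ \psi_x^{-1}$.

The next two lemmas are variations on standard results, compare \cite{CiHe} and \cite[\S 8]{Lus}.

\begin{lem}\label{lem:associate}
For $x \in D_L$ we have $\pi (L,x \sigma,x v) = \pi (L,\sigma,v)$ in $R_\C (\mh H)$.
\end{lem}
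\begin{proof}
The set $\Inv (x)$ lies in $\Phi^+ \setminus \Phi_L$. It is $G_L$-stable because $x$ normalizes $G_L$. Hence $\iota_x^{-1} \tau_x$ is central in $\mh H^L$, and $\tau_x h = \psi_x (h) \tau_x$ for $h \in \mh H^L$. For a representation $\sigma$ we obtain a homomorphism
\[
\pi (L,x\sigma,xv) \to \pi (L,\sigma,v) : h \otimes m \mapsto h \tau_x \otimes m .
\]
No root in $\Inv (x)$ vanishes on $L$, so by \eqref{eq:tau} $\tau_{x^{-1}} \tau_x$ acts invertibly on $\C_v \otimes \sigma$ for generic $v$. Then our homomorphism is surjective, hence bijective. Traces are polynomial in $v$, so they agree for all $v$.
\end{proof}

We call $w \in G$ elliptic if $\mf t^w = 0$.

\begin{lem}\label{lem:finite}
There is a finite set $\mc C$ of linear maps $\mc K \to \mf t$ with the following property, for all $k \in \mc K$. If $X$ is an irreducible $\mh H$-representation and $\tr (T_w,X) \neq 0$ for some elliptic $w$, then the $Z$-character of $X$ is $G c(k)$ for some $c \in \mc C$.
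\end{lem}
\begin{proof}
Let $G \lambda$ be the $Z$-character of $X$ and put $\Psi = \{ \beta \in \Phi : \beta (\lambda) = k_\beta \}$. Suppose that some nonzero $u \in \mf t_\R$ is fixed by $G_\lambda$ and annihilated by $\Psi$. After conjugating $(\lambda,u)$ we may assume that $u$ is dominant, so $M = \C u$ is standard. Let $X_\mu$ denote a generalized $\mc O (\mf t)$-weight space. Then $X' = \bigoplus_{\mu \in G_M \lambda} X_\mu$ is an $\mh H^M$-submodule, being a generalized eigenspace of $\mc O (\mf t)^{G_M}$.

Represent $G / G_M$ by elements $x$ with $\Inv (x) \cap \Phi_M = \emptyset$. For $\beta \notin \Phi_M$ and $\mu \in G_M \lambda$ we have $\beta (\mu) \neq \pm k_\beta$. By \eqref{eq:tau} for $x$ and $x^{-1}$, the map $\tau_x : X_\mu \to X_{x \mu}$ is bijective. Since $G_\lambda \subset G_M$, the sets $x G_M \lambda$ partition $G \lambda$, so $X = \bigoplus_x \tau_x X'$. Therefore $\mr{ind}_{\mh H^M}^{\mh H} X' \to X$ is a surjection between spaces of equal dimension. But no conjugate of $w$ lies in $G_M$, so $\tr (T_w,X) = 0$, a contradiction.

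Consequently $\lambda$ is the unique solution of the linear system
\[
g \lambda = \lambda \quad (g \in G_\lambda), \qquad \beta (\lambda) = k_\beta \quad (\beta \in \Psi) .
\]
A left inverse of its matrix expresses $\lambda$ as $c(k)$, where the linear map $c$ depends only on the pair $(G_\lambda,\Psi)$. There are finitely many such pairs.
\end{proof}

\subsection{Hochschild homology via elliptic cocentres} \

For $L \in \mc L$ let $E_L \subset HH_0 (\C [G_L,\natural])$ be the span of the $T_w$ with $\mf t^w = L$. Such a $T_w$ is nonzero in $E_L$ precisely when $w$ is relevant. Taking one relevant $w$ from each $G_L$-conjugacy class gives a basis of $E_L$. Let $\delta_w \in E_L^*$ be 1 on $T_w$ and 0 on the other classes.

The group $N_L / G_L$ acts on $E_L$ by conjugation. It permutes the lines $\C \delta_w$, and the stabilizer of $\C \delta_w$ in $N_L$ is $Z_G (w) G_L$, where $h \in Z_G (w)$ acts by $\natural^w (h)^{-1}$. Elements with fixed space $L$ are $G$-conjugate only if they are $N_L$-conjugate. By Frobenius reciprocity, evaluation at the $\delta_w$ is a bijection
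\begin{equation}\label{eq:Frob}
\big( \Omega^n (L) \otimes E_L \big)^{N_L} = \Hom_{N_L} (E_L^*, \Omega^n (L)) \to \bigoplus\nolimits_{w \in \langle G \rangle, \, \mf t^w = L} \Omega^n_w .
\end{equation}
Taking traces defines a $D_L$-equivariant map $r_L : R_\C (\mh H_L) \to E_L^*$.

\begin{lem}\label{lem:surj}
The space $E_L$ embeds in $HH_0 (\mh H_L)$, and $r_L$ is surjective.
\end{lem}
\begin{proof}
The first claim is part of Proposition \ref{prop:cycles} for $\mh H_L$. The cocentre of the semisimple algebra $\C [G_L,\natural]$ is spanned by idempotents. By Lemma \ref{lem:idem}.b, no nonzero element of $E_L$ is annihilated by the image of $r_L$.
\end{proof}

By averaging, $r_L$ has a $D_L$-equivariant section. So the data in the next theorem exist.

\begin{thm}\label{thm:flats}
For every $L \in \mc L$ let $s_L : E_L^* \to R_\C (\mh H_L)$ be a $D_L$-equivariant linear map such that $r_L s_L$ is bijective. Put $\Theta_L (x)(e) = HH_n (\mf F (L,s_L e))(x)$. Then the $\Theta_L$ define a bijection
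\[
\Theta : HH_n (\mh H) \to \bigoplus\nolimits_{L \in \mc L} \Hom_{N_L} (E_L^*, \Omega^n (L)) .
\]
\end{thm}
\begin{proof}
By Lemmas \ref{lem:associate} and \ref{lem:additive}, $\Theta_L (x)$ is $D_L$-equivariant. It is $N_L$-equivariant because $W_L$ acts trivially on both sides.

Group the summands in Proposition \ref{prop:cycles} by their fixed spaces, and order $\mc L$ by dimension. By Lemma \ref{lem:triangular}, $\Theta \circ j$ is block triangular. Its diagonal block at $L$ sends $\omega \in \Omega^n_w$ to $\Sigma (\omega) \circ r_L s_L$, where
\[
\Sigma (\omega) = \sum\nolimits_{y \in N_L / G_L} y^* \omega \otimes T_y^{-1} T_w T_y .
\]
Pairing $\Sigma (\omega)$ with $\delta_w$ gives $[Z_G (w) G_L : G_L] \, \omega$, and pairing it with $\delta_{w'}$ for another $w' \in \langle G \rangle$ gives 0. By \eqref{eq:Frob} the diagonal blocks are bijective. Hence so are $\Theta \circ j$ and $\Theta$.
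\end{proof}

We let $Z (\mh H_L)$ act on $R_\C (\mh H_L)$ by multiplying each irreducible representation with the value of its central character.

\begin{prop}\label{prop:ss}
$E_L$ is a semisimple $Z(\mh H_L)$-submodule of $HH_0 (\mh H_L)$. The map $r_L$ is $Z(\mh H_L)$-linear, and it has a $Z(\mh H_L)$-linear $D_L$-equivariant section.
\end{prop}
\begin{proof}
To show that $E_L$ is a submodule we may replace $\mh H$ by $\mh H_L$, so that $L = 0$. We claim that $E_0$ is the common kernel of the traces of the $\pi (M,\sigma,v)$ with $M \in \mc L \setminus \{0\}$ and $\sigma$ irreducible. It lies in that kernel by Lemma \ref{lem:triangular}.a. Conversely, let $x = \sum_w j_w (\omega_w) \notin E_0$, and take $M = \mf t^w$ of maximal dimension with $\omega_w \neq 0$. Then $M \neq 0$, and $\Theta_M (x) \neq 0$ by the preceding proof. This proves the claim. An element of $Z(\mh H)$ acts by a scalar on each $\pi (M,\sigma,v)$, by \eqref{eq:centre} below, so the common kernel is a submodule.

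Linearity of $r_L$ is now immediate. Thus $E_L^*$ is a quotient of the semisimple module $R_\C (\mh H_L)$, and $r_L$ has a $Z(\mh H_L)$-linear section. Its $D_L$-conjugates are again $Z(\mh H_L)$-linear sections, and we take their average.
\end{proof}

Here we used that, for every standard $L$,
\begin{equation}\label{eq:centre}
Z (\mh H) \subset Z (\mh H^L) = \mc O (L) \otimes Z (\mh H_L) .
\end{equation}
To see this, let $\Gamma_{\mf t}$ be the kernel of the action of $G$ on $\mf t$. The embedding in $\C (\mf t) \rtimes \C [G,\natural]$ shows that the centralizer of $\mc O (\mf t)$ in $\mh H$ is $\mc O (\mf t) \otimes \C [\Gamma_{\mf t},\natural]$, which lies in $\mh H^L$.

\begin{cor}\label{cor:centre}
With the action given by \eqref{eq:centre}, there is an isomorphism of $Z(\mh H)$-modules
\[
HH_n (\mh H) \cong \bigoplus\nolimits_{L \in \mc L} \big( \Omega^n (L) \otimes E_L \big)^{N_L} .
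\]
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:flats} to the sections from Proposition \ref{prop:ss}. If $e \in E_L^*$ is an eigenvector with character $\chi$, then all constituents of $s_L e$ have central character $\chi$. On their families $z \in Z(\mh H)$ acts as $(\mr{id} \otimes \chi)(z) \in \mc O (L)$. Now use \eqref{eq:linear}.
\end{proof}

\section{The translated extended quotient}
\label{sec:main}

\subsection{Eigenvectors in the elliptic cocentre} \

The elements $T_w \in E_L$ are usually not eigenvectors for the centre. We will replace them by eigenvectors that are permuted by $N_L$ in the same way.

A connected pair $(P,\gamma)$ consists of a basis $P$ of a root system and an isometry $\gamma$ of $P$ that permutes its irreducible components transitively. Let $\mf t_P$ be the complex span of the coroots and $W_P$ the reflection group. Let $E(P,\gamma)$ be the vector space with as basis the $W_P$-conjugacy classes in $W_P \gamma$ that are elliptic on $\mf t_P$.

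\begin{lem}\label{lem:diagram}
Every isometry $a$ of $P$ that commutes with $\gamma$ acts trivially on $E(P,\gamma)$.
\end{lem}
\begin{proof}
Conjugation by $\gamma$ fixes all $W_P$-classes in $W_P \gamma$, because $\gamma u = u^{-1} (u \gamma) u$. So we may assume that $a$ stabilizes a component $Q$ of $P$. Let $m$ be the number of components and put $\delta = \gamma^m |_Q$. Every class in $W_P \gamma$ contains an element $u \gamma$ with $u \in W_Q$, and it is elliptic if and only if $u \delta$ is elliptic on $\mf t_Q$. For $g \in W_Q$, conjugation by $g \gamma (g) \cdots \gamma^{m-1}(g)$ replaces $u$ by $g u \delta (g)^{-1}$. This reduces the lemma to $(Q,\delta)$.

The isometry group of $Q$ has order at most two or is $S_3$. If $\delta \neq 1$, then $a$ is therefore a power of $\delta$ and we are done. If $\delta = 1 \neq a$, there are three cases.
\begin{itemize}
\item In types $A_n$ and $E_6$, $-a$ is the longest element of $W_Q$, so $a$ acts by an inner automorphism.
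\item In a dihedral group the elliptic elements are rotations. Both $a$ and the reflections in $W_Q$ invert them.
\item In type $D_n$ an elliptic class consists of all signed permutations with only negative cycles, of given lengths $\lambda_i$ \cite[\S 3.4]{GePf}. It is determined by its characteristic polynomial $\prod_i (X^{\lambda_i} + 1)$, which $a$ preserves. \qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:eigen}
Let $L \in \mc L$. There exist an $N_L$-equivariant automorphism $\epsilon_L$ of $E_L$ and, for $\mf t^w = L$, linear maps $c_w : \mc K \to L^\perp$ independent of $\natural$, such that
\[
z \cdot \epsilon_L (T_w) = z (c_w (k)) \, \epsilon_L (T_w) \qquad \text{for all } k \in \mc K, \; z \in \mc O (L^\perp)^{G_L} .
\]
\end{prop}
\begin{proof}
\emph{Step 1.} Consider a connected pair with $E(P,\gamma) \neq 0$. Let $\mc K_P$ be its space of $W_P \langle \gamma \rangle$-invariant parameters and put $B_P = \mh H (\mf t_P,W_P,k)$. Let $E'$ be the space $E_0$ for the algebra $B_P \rtimes \langle \gamma \rangle$, and put $Z' = \mc O (\mf t_P)^{W_P \langle \gamma \rangle}$. The vector space $E'$ does not depend on $k$.

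The action of $z \in Z'$ on $E'$ is polynomial in $k$. Indeed, take an element of degree $d$ in the vector space $\mc O (\mf t_P) \otimes \C [W_P \langle \gamma \rangle]$. By Proposition \ref{prop:cycles} for $k = 0$, it is a sum of commutators, of elements $j_w (f)$ independent of $k$, and of terms of degree $<d$ with coefficients polynomial in $k$. By induction on $d$, its image under $j^{-1}$ is polynomial in $k$.

Fix $k$. By Lemma \ref{lem:surj}, $E'^*$ has a basis $(e_i)$ of traces of irreducible representations. By Lemma \ref{lem:finite} there are $c_i \in \mc C$ with
\begin{equation}\label{eq:eigen}
z \cdot e_i = z (c_i (k)) e_i \qquad \text{for all } i \text{ and all } z \in Z'.
\end{equation}
The $e_i$ are restrictions of characters of the finite group $W_P \langle \gamma \rangle$. So only countably many lists $(e_i,c_i)_i$ occur when $k$ varies. For each list, \eqref{eq:eigen} defines a Zariski closed subset of $\mc K_P$. These subsets cover $\mc K_P$, so one of them equals $\mc K_P$. The dual basis of that list consists of eigenvectors in $E'$ for all $k$, with the same eigenvalues.

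\emph{Step 2.} The $Z'$-module $HH_0 (B_P \rtimes \langle \gamma \rangle)$ is graded by $\langle \gamma \rangle$. Its part of degree $\gamma$ is
\[
C(P,\gamma) = B_P \gamma / [B_P, B_P \gamma],
\]
and the part of $E'$ in that degree is $E(P,\gamma)$. By projecting the above eigenvectors we find a basis of $E(P,\gamma)$ consisting of eigenvectors for all $k$.

The algebra $\mc O (\mf t_P)^{W_P}$ acts on $C(P,\gamma)$, and $z$ and $\gamma (z)$ act equally because $[z,b\gamma] = (z - \gamma (z)) b \gamma$. So a $Z'$-eigenvector with character $W_P \langle \gamma \rangle c(k)$ is an eigenvector for $\mc O (\mf t_P)^{W_P}$. Its character is $\gamma$-invariant, hence equal to $W_P c(k)$.

Choose an automorphism $\epsilon_{P,\gamma}$ of $E(P,\gamma)$ that sends the basis of conjugacy classes to this basis of eigenvectors. We make this choice for one pair in each isometry class of connected pairs, and transport it to the others. By Lemma \ref{lem:diagram} the result does not depend on the isometry used. So the $\epsilon_{P,\gamma}$ commute with all isometries of pairs.

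\emph{Step 3.} Let $\gamma \in \Gamma_L$. Decompose $\Delta_L$ into connected pairs $(P_i,\gamma)$ and write $L^\perp = \mf t_0 \oplus \bigoplus_i \mf t_{P_i}$ orthogonally. Let $E(\gamma)$ be the space of $W_L$-coinvariants in
\[
\mr{span} \{ T_u T_\gamma : u \in W_L, \mf t^{u \gamma} = L \} \subset \C [G_L,\natural] .
\]
It is zero if $\mf t_0^\gamma \neq 0$. Otherwise it equals $\bigotimes_i E(P_i,\gamma)$, and we equip it with the automorphism $\bigotimes_i \epsilon_{P_i,\gamma}$.

For $x \in D_L$ we have $T_x T_u T_\gamma T_x^{-1} = \lambda T_{x u x^{-1}} T_{x \gamma x^{-1}}$, with a scalar $\lambda$ independent of $u$ because $\natural$ is inflated from $\Gamma$. So $x : E(\gamma) \to E(x \gamma x^{-1})$ is a scalar multiple of transport along an isometry. By Step 2 our automorphism of $\bigoplus_\gamma E(\gamma)$ is $D_L$-equivariant. It descends to the $\Gamma_L$-coinvariants, which are $E_L$. This defines $\epsilon_L$.

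Finally, assume $\mf t_0^\gamma = 0$ and put $B = \mc O (\mf t_0) \otimes \bigotimes_i B_{P_i} \subset \mh H_L$. Then
\[
B T_\gamma / [B, B T_\gamma] = \mc O (\mf t_0^\gamma) \otimes \bigotimes\nolimits_i C(P_i,\gamma)
\]
as modules over $\mc O (L^\perp)^{W_L}$. A tensor product of eigenvectors from Step 2, with linear maps $c_i$, is an eigenvector here with character $W_L \sum_i c_i (k|_{P_i})$. Applied to the image of $T_w$, this sum defines $c_w (k)$. The map from this module to $HH_0 (\mh H_L)$ is $\mc O (L^\perp)^{G_L}$-linear, which finishes the proof.
\end{proof}

\subsection{Families with central characters} \

\begin{thm}\label{thm:main}
Let $k \in \mc K$. For each $w \in \langle G \rangle$, with $L = \mf t^w$, there is a linear combination $\sigma_w$ of irreducible $\mh H_L$-representations with $\mc O (L^\perp)^{G_L}$-character $G_L c_w (k)$, such that the virtual families $\nu_w = \mf F (L,\sigma_w)$ have the following properties.
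\enuma{
\item The maps $HH_n (\nu_w)$ form an isomorphism of $Z$-modules
\[
HH_n (\mh H) \to \bigoplus\nolimits_{w \in \langle G \rangle} \Omega^n_w,
\]
where $z$ acts on $\Omega^n_w$ through the function $v \mapsto z (c_w (k) + v)$.
\item $\nu_{w,hv} = \natural^w (h) \nu_{w,v}$ for $h \in Z_G (w)$. A basis of $R_\C (\mh H)$ is
\[
\big\{ \nu_{w,v} : w \in \langle G \rangle, \, v \in \mf t^w / Z_G (w), \, \natural^w |_{Z_G (w) \cap G_v} = 1 \big\} ,
\]
and $\nu_{w,v} = 0$ if $\natural^w |_{Z_G (w) \cap G_v} \neq 1$.
\item If $\natural^w = 1$ for all relevant $w$, then all $\sigma_w$ can be chosen to be genuine semisimple representations. Otherwise no families of genuine representations over the spaces $\mf t^w$ induce a bijection $HH_0 (\mh H) \to \bigoplus_w \Omega^0_w$.
}
\end{thm}
\begin{proof}
(a) Let $s_L$ be a section as in Proposition \ref{prop:ss} and put $s'_L (e) = s_L (e \circ \epsilon_L^{-1})$. Define $\sigma_w = s'_L (\delta_w)$ if $w$ is relevant, and $\sigma_w = 0$ otherwise. The $\delta_w \circ \epsilon_L^{-1}$ are dual to a basis of eigenvectors $\epsilon_L (T_w)$, so $\sigma_w$ has the stated character. Theorem \ref{thm:flats} for the $s'_L$, followed by \eqref{eq:Frob}, gives the bijection. On the family of any constituent of $\sigma_w$, an element $z \in Z$ acts as $v \mapsto z(c_w (k) + v)$. Thus the bijection is $Z$-linear by \eqref{eq:linear}.

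(b) By (a) the function $v \mapsto \tr \nu_{w,v}(a)$ lies in $\Omega^0_w$ for every $a \in \mh H$. This gives the relation and the vanishing. Elements of $\bigoplus_w \Omega^0_w$ take arbitrary values at any finite set of the listed pairs $(w,v)$. So the listed virtual representations are linearly independent, by the surjectivity in (a).

Fix $\chi \in \mf t / G$, and let $R_\chi$ be the finite dimensional span of the irreducible representations with $Z$-character $\chi$. Let $I_\chi$ be the finite set of pairs $(w,v)$ with $G (c_w (k) + v) = \chi$. Suppose that a linear function on $R_\chi$ vanishes on $\nu_{w,v}$ for all $(w,v) \in I_\chi$. By Lemma \ref{lem:idem}.a it is the trace of a linear combination $a$ of idempotents in the completion $\hat{\mh H}$ at $\chi$. Completing (a) gives an injection
\[
HH_0 (\hat{\mh H}) \to \bigoplus\nolimits_{(w,v) \in I_\chi} \hat{\mc O}_{\mf t^w,v} .
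\]
The $(w,v)$-component of the image of $a$ is a linear combination of traces of idempotent matrices over the local ring $\hat{\mc O}_{\mf t^w,v}$. Such traces are integers. Hence this component is constant, equal to its value $\tr \nu_{w,v}(a) = 0$. So $a = 0$ in $HH_0 (\hat{\mh H})$, and the linear function is zero. We conclude that the $\nu_{w,v}$ with $(w,v) \in I_\chi$ span $R_\chi$.

(c) Assume that $\natural^w = 1$ for all relevant $w$, and fix $L$. Let $w$ run through the relevant elements of $\langle G \rangle$ with $\mf t^w = L$, and put $D_w = D_L \cap Z_G (w) G_L$. Then $E_L^*$ is the permutation module $\bigoplus_w \C [D_L / D_w]$, with generators $\delta_w$. In particular $\sigma_w \neq 0$ is $D_w$-invariant, so $D_w$ permutes the finitely many irreducible $\mh H_L$-representations with character $G_L c_w (k)$. Let $U_w$ be the span of their $D_w$-orbit sums.

Every tuple $(\sigma''_w) \in \prod_w U_w$ determines a $D_L$-equivariant map $s''_L$ with $s''_L (\delta_w) = \sigma''_w$. The polynomial $\det (r_L s''_L)$ on $\prod_w U_w$ is nonzero at $(\sigma_w)$. Hence it is nonzero at some point whose coordinates with respect to the orbit sums are positive integers. That point consists of genuine semisimple representations, and the proofs of (a) and (b) apply to them without change.

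Conversely, suppose that genuine families induce a bijection in degree zero. Let $w$ be relevant. Then $\Omega^0_w \neq 0$, so the family over $\mf t^w$ has positive rank. This rank is the image of $1 \in HH_0 (\mh H)$. Thus $\Omega^0_w$ contains a nonzero constant, which forces $\natural^w = 1$.
\end{proof}

For genuine $\sigma_w$, the basis in (b) is also a $\Q$-basis of $\Q \otimes_\Z R(\mh H)$. This gives properties (i) and (ii) from the introduction of \cite{SolTwist}, for all extended graded Hecke algebras.

\begin{ex}
Let $W$ be of type $B_2$, with simple roots $\alpha_1,\alpha_2$, parameters $k_1,k_2 \in \C$ and $\Gamma = 1$. Define $c^\pm (k) \in \mf t$ by $\alpha_1 (c^\pm (k)) = k_1$ and $\alpha_2 (c^\pm (k)) = \pm k_2$. There are one-dimensional representations $\pi^\pm$ with weight $c^\pm (k)$, $\pi^\pm (T_{s_1}) = 1$ and $\pi^\pm (T_{s_2}) = \pm 1$.

The elliptic classes are those of $s_1 s_2$ and $(s_1 s_2)^2$. The virtual representations $(\pi^+ \mp \pi^-)/2$ are dual to them, and have no central character if $k_1 k_2 \neq 0$. In Theorem \ref{thm:main} one can instead attach $\pi^+$ and $\pi^-$ to these two classes. The result is
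\[
HH_n (\mh H) \cong \Omega^n (\mf t)^W \oplus \Omega^n (\mf t^{s_1})^{\{\pm 1\}} \oplus \Omega^n (\mf t^{s_2})^{\{\pm 1\}} \oplus \Omega^n (0) \oplus \Omega^n (0) ,
\]
with the respective translations $0$, $k_1 \alpha_1^\vee / 2$, $k_2 \alpha_2^\vee / 2$, $c^+ (k)$ and $c^- (k)$.
\end{ex}

\section{The trace Paley--Wiener theorem in all degrees}
\label{sec:PW}

\subsection{Twisted graded Hecke algebras} \

Because the families $\nu_w$ have central characters, they survive base change over $Z$. Theorem \ref{thm:C}.a is the case $S = Z$ of the next result.

\begin{thm}\label{thm:PW}
Let $S$ be an \'etale $Z$-algebra and $A = S \otimes_Z \mh H$. Then $R_\C (A)$ is spanned by the members of finitely many virtual families, and $\ch_A : HH_n (A) \to \Omega^n_R (A)$ is bijective for all $n$.
\end{thm}
\begin{proof}
Let $w \in \langle G \rangle$ be relevant, and regard $\mc O (\mf t^w)$ as a $Z$-algebra as in Theorem \ref{thm:main}.a. The image of $Z$ preserves $\Omega^0_w \neq 0$, so it consists of $Z_G (w)$-invariant functions. Hence $Z_G (w)$ acts on $Y_w = \mr{Spec} (S \otimes_Z \mc O (\mf t^w))$. This variety is \'etale over $\mf t^w$, so it is nonsingular and $\Omega^n (Y_w) = S \otimes_Z \Omega^n (\mf t^w)$.

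Now $\nu_w^S = S \otimes_Z \nu_w$ is a virtual family of $A$-representations over $Y_w$. An irreducible $A$-representation is given by a character of $S$ and an irreducible $\mh H$-representation that agree on $Z$. So by Theorem \ref{thm:main}.b the members of the $\nu_w^S$ span $R_\C (A)$. By Lemma \ref{lem:etale} and Theorem \ref{thm:main}.a, the $\nu_w^S$ induce a bijection
\begin{equation}\label{eq:S}
HH_n (A) \to \bigoplus\nolimits_w \{ \eta \in \Omega^n (Y_w) : h^* \eta = \natural^w (h) \eta \text{ for all } h \in Z_G (w) \} .
\end{equation}
For $n = 0$ this shows that all members of $h^* \nu_w^S - \natural^w (h) \nu_w^S$ vanish. Hence $\omega \mapsto (\omega (\nu_w^S))_w$ maps $\Omega^n_R (A)$ to the right hand side of \eqref{eq:S}. This map is injective by Lemma \ref{lem:determine}, and its composition with $\ch_A$ is the bijection \eqref{eq:S}. So $\ch_A$ is bijective.
\end{proof}

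\subsection{Locally Morita equivalent algebras} \

\begin{thm}\label{thm:local}
Let $A$ be a finite module over its centre $Z(A)$, and assume that $Z(A)$ is finitely generated. Suppose that the completion of $A$ at any maximal ideal of $Z(A)$ is Morita equivalent, over $\C$, to the completion at a point of $\mf t / G$ of some twisted graded Hecke algebra for which $G$ acts faithfully on $\mf t$. Then $\ch_A$ is bijective in all degrees.
\end{thm}
\begin{proof}
Fix a maximal ideal $\mf m$ of $Z(A)$, and let $\mh H$ be as in the hypothesis. By faithfulness $Z(\mh H) = Z$. To a commutative $Z(A)$-algebra $S$ we assign the set of homomorphisms $Z \to S$ for which $S \otimes_{Z(A)} A$ and $S \otimes_Z \mh H$ are Morita equivalent over $S$. Both algebras are finitely presented $S$-modules, so such an equivalence is described by finitely many elements and equations. Hence this functor commutes with filtered colimits.

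By flatness, taking centres commutes with completion. The given Morita equivalence therefore yields an isomorphism $\hat Z \to \widehat{Z(A)}$ and a point of our functor over $\widehat{Z(A)}$. By Artin approximation \cite[Theorem 1.12]{Art}, any such point is congruent modulo $\mf m^2$ to a point over an \'etale neighbourhood $S$ of $\mf m$. The congruence implies that $Z \to S$ induces an isomorphism of the completed local rings, which are power series rings. After shrinking the neighbourhood, $S$ is \'etale over $Z$ as well.

Finitely many such $S_i$ cover $\mr{Spec} \, Z(A)$. Put $A_i = S_i \otimes_{Z(A)} A$ and $A_{ij} = S_j \otimes_{Z(A)} A_i$. By Morita invariance, the conclusions of Theorem \ref{thm:PW} hold for all $A_i$ and $A_{ij}$. Lemma \ref{lem:etale} and faithfully flat descent give an exact sequence
\[
0 \to HH_n (A) \to \prod\nolimits_i HH_n (A_i) \rightrightarrows \prod\nolimits_{i,j} HH_n (A_{ij}) .
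\]
It follows that $\ch_A$ is injective.

Let $\omega \in \Omega^n_R (A)$. Its image in $\Omega^n_R (A_i)$ comes from a unique $x_i \in HH_n (A_i)$. As $\ch_{A_{ij}}$ is injective, $x_i$ and $x_j$ agree in $HH_n (A_{ij})$. So the $x_i$ descend to an $x \in HH_n (A)$, and $\omega - \ch_A (x)$ vanishes on all families restricted from an $A_i$. Every irreducible $A$-representation extends to some $A_i$. Hence the members of finitely many such restricted virtual families span $R_\C (A)$, and Lemma \ref{lem:determine} gives $\omega = \ch_A (x)$.
\end{proof}

\begin{cor}\label{cor:padic}
Let $A$ be a unital algebra whose module category is equivalent to a Bernstein block of a connected reductive $p$-adic group $\mc G$. Then $\ch_A : HH_n (A) \to \Omega^n_R (A)$ is bijective for all $n$.
\end{cor}
\begin{proof}
By Bernstein's work, $A$ is finite over its finitely generated centre. Let $M$ be the Levi subgroup attached to the block. By \cite[Theorem B]{SolEnd}, the set of central characters of $A$ is a union of subsets with the following property. The finite dimensional $A$-modules supported on one subset form a category equivalent to that of the finite dimensional right modules, with weights in $\mf t_\R$, of a twisted graded Hecke algebra. Here $\mf t$ is the Lie algebra of the torus of unramified characters of $M$. The finite group is a subgroup of $N_{\mc G}(M)/M$, so it acts faithfully. Passing to left modules only replaces $\natural$ by $\natural^{-1}$.

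For both algebras, the category of finite dimensional modules supported at one central character has as centre the corresponding completion of the centre of the algebra. That ring is local, so these categories are the blocks, and the equivalence matches them. Such a block determines the completed algebra up to Morita equivalence, as the opposite endomorphism algebra of a projective generator in its pro-category \cite[Chapitre IV]{Gab}. Thus Theorem \ref{thm:local} applies.
\end{proof}

\end{document}
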